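\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{On the Cycle Spaces of Real Group Orbits:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\GC}{G^{\mathbb C}}
\newcommand{\KC}{K^{\mathbb C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cl}{\mathrm{c}\ell}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cO}{\mathcal O}
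\newcommand{\cN}{\mathcal N}
\newcommand{\AG}{\Omega_{AG}}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a real form of a complex semi-simple group $\GC$, let $\gamma$ be a
$G$-orbit in a flag manifold $Z=\GC/Q$, and let $\kappa$ be the dual
$\KC$-orbit. Apart from trivial cases, the cycle space of $\gamma$ is known to
be the domain $\AG$ or, in certain Hermitian cases, the bounded symmetric
domain. We give a short proof for all orbits, which uses no classification and
no earlier result on cycle spaces. It rests on the real nilpotent elements of
$\Ad(x)\p^\C$. For $x$ in $\AG$ there are none, and an isotopy shows that $x$
lies in the cycle space. For $x$ on the boundary there is one, and its
$\mathfrak{sl}_2$-triple shows that $x$ lies in the cycle space only if the
connected stabilizer of $\kappa$ is larger than $\KC$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected non-compact real form of a connected complex semi-simple
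Lie group $\GC$, and $K$ a maximal compact subgroup of $G$. Both $G$ and $\KC$
have finitely many orbits in a flag manifold $Z=\GC/Q$. Matsuki duality matches
each $G$-orbit $\gamma$ with the unique $\KC$-orbit $\kappa$ for which
$\kappa\cap\gamma$ is non-empty and compact (\cite{W}, \cite{M1}, \cite{M2}).

\medskip\noindent
The cycle space records how far $\kappa$ can be moved without losing this
property. For $X=\kappa$ or $X=\cl(\kappa)$, let $C(\gamma,X)$ be the connected
component of the identity in
\[
E(\gamma,X):=\{x\in\GC: x(X)\cap\gamma\text{ is non-empty and compact}\}.
\]
The set $E(\gamma,\kappa)$ was introduced in \cite{GM}. In \cite{HN} and
\cite{N} the \emph{cycle space} $C(\gamma)$ is the identity component of its
interior. We shall see that $C(\gamma,\kappa)$ is open, so that
$C(\gamma)=C(\gamma,\kappa)$.

\medskip\noindent
All of these objects split along the simple factors of $\g=\Lie(G)$, so we take
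$\g$ to be simple. If $G$ is of Hermitian type, $P_+$ and $P_-$ denote the two
proper parabolic subgroups which contain $\KC$. The quotients
$GP_\pm/P_\pm$ are the bounded symmetric domain $\mathcal B$ and its conjugate
$\bar{\mathcal B}$. We regard the Akhiezer--Gindikin domain $\AG$ as a subset
of $\GC$. If $X=Z$, then $\gamma$ is compact and $C(\gamma,X)=\GC$. Every other
case is covered by the following

\begin{thm}\label{main}
Let $(\gamma,\kappa)$ be a dual pair, let $X$ be $\kappa$ or $\cl(\kappa)$, and
assume that $X\neq Z$. If $G$ is of Hermitian type and $X$ is
$P_\pm$-invariant, then $C(\gamma,X)=GP_\pm$, i.e., the cycle space is
$\mathcal B$ or $\bar{\mathcal B}$. In all other cases $C(\gamma,X)=\AG$.
\end{thm}

\noindent
This is the main theorem of Ntatin (\cite{N}, Theorem 1.1), with one necessary
correction. There the cycle space is defined by $\kappa$, while the cases are
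separated by the invariance of $\cl(\kappa)$. Read literally, the exceptional
clause of that statement is false, as an example of Matsuki shows (see
Subsection \ref{example}). It becomes true if the same set is used in both
places, and Theorem \ref{main} proves both resulting versions. The version
$X=\kappa$ determines $C(\gamma)$ for every orbit, and is the statement
conjectured in \cite{GM}. It contains verbatim the assertion of \cite{N} that
$C(\gamma)=\AG$ when $\cl(\kappa)\ne Z$ is neither $P_+$- nor $P_-$-invariant.

\medskip\noindent
The existing proofs are spread over several papers. The inclusion
$\AG\subset C(\gamma)$ is obtained by combining \cite{H} or \cite{M3} with
\cite{GM}. The opposite inclusion for open $\gamma$ is due to Wolf and Zierau
\cite{WZ} and to Fels and Huckleberry \cite{FH}. For other orbits, \cite{HN}
and \cite{N} construct an incidence hypersurface by a trace transform and then
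apply the Kobayashi hyperbolicity theorem of \cite{FH}. Matsuki's complete
proof (\cite{M4}, \cite{M5}, \cite{M6}) avoids hyperbolicity. It uses a
stratification of $\bd(\AG)$, an induction over simple roots and, in the
Hermitian case, the list of root systems and a computation for $Sp(2,\R)$.

\medskip\noindent
None of these results is used here. Beyond standard Lie theory and dimension
theory, we need only duality itself and the openness of $\AG$. In Section 3 we
show that $\g\cap\Ad(x)\p^\C$ has no non-zero nilpotent element for $x\in\AG$,
but has one for every $x\in\bd(\AG)$. The first fact gives
$\AG\subset C(\gamma,X)$ by integrating a vector field. In Section 4 we show
that a compact intersection with $\gamma$ forces an isolated intersection with
a Schubert cell. The main step is in Section 5: if the cell is adapted to a
nilpotent element $\xi$, then the cycle is invariant under the opposite
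nilpotent element $\eta$. The theorem follows in Section 6.

\medskip\noindent
Several ideas are borrowed. Lemma \ref{slice} is a form of the Schubert slice
theorem of Huckleberry and Wolf \cite{HW}, which we reprove. The two local
observations in the proof of Proposition \ref{isolated} are used in \cite{HN}
and \cite{N}, as is the passage from an open $\KC$-orbit to an orbit in its
boundary. Nilpotent elements and $\mathfrak{sl}_2$-triples at $\bd(\AG)$ occur
in \cite{FH} and \cite{M4}, and a connectedness argument like that of Section 6
occurs in \cite{M5}. Transversality at $x=1$ is part of the duality theory
\cite{MUV}. The isotopy is an instance of the classical method of Ehresmann and
Thom, and Lemma \ref{weights} is in the spirit of Bia\l ynicki-Birula
\cite{BB}. As far as we know, the use of this isotopy and Proposition
\ref{key} are new.

\section{Preliminaries and Notations}

\subsection{Notations}

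Let $\g=\kk\oplus\p$ be the Cartan decomposition, $\theta$ the Cartan
involution extended complex linearly, and $\mathfrak a\subset\p$ a maximal
abelian subspace. Let $\omega_{AG}$ be the set of $H\in\mathfrak a$ with
$|\alpha(H)|<\pi/2$ for all restricted roots $\alpha$. Then
\[
\AG:=G\exp(i\omega_{AG})\KC
\]
is a connected open subset of $\GC$ (\cite{AG}; see also \cite{M3},
Proposition 1). A Borel subgroup of $\GC$ is an \emph{Iwasawa-Borel} subgroup
if it contains the factor $AN$ of some Iwasawa decomposition $G=KAN$.

\medskip\noindent
We abbreviate $\Ad(x)\xi$ to $x.\xi$. For $z\in Z$, the isotropy group is
$Q_z$, its Lie algebra is $\q_z$, and $\xi_z\in T_zZ$ is the value of the vector
field defined by $\xi\in\g^\C$. Orthogonal complements refer to the Killing
form $\langle\ ,\ \rangle$ of $\g^\C$. Thus $\q_z^\perp$ is the nilradical of
$\q_z$. For the non-degenerate real form $\mathrm{Im}\langle\ ,\ \rangle$, the
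annihilator of $\g$ is $\g$, and that of a complex subspace $\mathfrak s$ is
$\mathfrak s^\perp$. Hence
\begin{equation}\label{ann}
\g+\mathfrak s=\g^\C\iff\g\cap\mathfrak s^\perp=0.
\end{equation}

\noindent
If $G$ is not of Hermitian type, the $\kk^\C$-module $\p^\C$ is irreducible.
Otherwise it is the sum of the two inequivalent irreducible modules
$\p_\pm=\Lie(P_\pm)^\perp$, and $\KC$ contains a maximal torus of $\GC$. So the
only connected complex subgroups containing $\KC$ are $\KC$, $\GC$ and, in the
Hermitian case, $P_\pm$.

\subsection{Duality}

We write $\kappa'\le\kappa$ for $\kappa'\subset\cl(\kappa)$, and put
$\bd(\kappa)=\cl(\kappa)\setminus\kappa$. The duality theorem is used in the
following form (\cite{M1}, \cite{M2}; see also \cite{MUV}, \cite{BL}).

\medskip\noindent
\emph{Duality is a bijection between the $G$-orbits and the $\KC$-orbits in
$Z$. If $(\gamma,\kappa)$ is a dual pair, then $\kappa\cap\gamma$ is a single
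$K$-orbit. If $(\gamma',\kappa')$ is a second dual pair, then}
\begin{equation}\label{dual}
\kappa\cap\gamma'\neq\emptyset\iff\kappa'\le\kappa\iff\gamma\subset\cl(\gamma').
\end{equation}
It follows at once that $\cl(\kappa)\cap\gamma=\kappa\cap\gamma$. This set is
connected, because $K$ is. It also follows that, for dual pairs
$(\gamma',\kappa')$ and $(\gamma'',\kappa'')$,
\begin{equation}\label{between}
\gamma''\cap\cl(\kappa)\cap\cl(\gamma')\neq\emptyset
\ \Longrightarrow\ \kappa'\le\kappa''\le\kappa .
\end{equation}

\subsection{Triples}

\begin{defn}
For $x\in\GC$, let $\cN(x)$ be the set of non-zero nilpotent elements of
$\g\cap x.\p^\C$. A \emph{triple at $x$} consists of $h\in x.\kk^\C$,
$\xi\in\cN(x)$ and $\eta\in x.\p^\C$ with
\[
[h,\xi]=2\xi,\qquad [h,\eta]=-2\eta,\qquad [\xi,\eta]=h.
\]
\end{defn}

\noindent
Clearly $\cN(gxk)=g.\cN(x)$ for $g\in G$ and $k\in\KC$. By the
Jacobson--Morozov theorem for symmetric pairs (\cite{KR}, Proposition 4), every
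$\xi\in\cN(x)$ belongs to a triple at $x$. The eigenvalues of $\ad h$ are
integers, so
\begin{equation}\label{pair}
2\langle\xi,\eta\rangle=\langle h,h\rangle>0.
\end{equation}
The sum of the eigenspaces of $\ad h$ with non-negative eigenvalue is a
parabolic subalgebra. It is the same for all $\mathfrak{sl}_2$-triples with the
given element $\xi$ (\cite{K}, Section 3).

\section{Nilpotent elements and the domain $\AG$}

This section shows that $\cN(x)$ detects the boundary of $\AG$, and deduces one
of the two inclusions.

\begin{prop}\label{nilpotent}
The set $\cN(x)$ is empty for $x\in\AG$ and non-empty for $x\in\bd(\AG)$.
\end{prop}

\begin{proof}
Let $a=\exp(iH)$ with $H\in\omega_{AG}$, and let
$\xi=\xi_\kk+\xi_\p\in\g\cap a.\p^\C$. The $\kk^\C$-component of $a^{-1}.\xi$
is
\[
\cos(\ad H)\xi_\kk-i\sin(\ad H)\xi_\p=0.
\]
Taking real parts gives $\xi_\kk=0$, since $\cos(\ad H)$ is invertible. Thus
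$\xi\in\p$ is semi-simple. This proves the first statement.

\smallskip\noindent
Now let $x\in\bd(\AG)$ be the limit of $x_n=g_n\exp(iH_n)k_n$, where
$g_n\in G$, $H_n\in\omega_{AG}$ and $k_n\in\KC$. The elements $Y_n:=g_n.H_n$
lie in $\g\cap x_n.\p^\C$, and the eigenvalues of $\ad Y_n$ are bounded. If
$\{Y_n\}$ is unbounded, then a subsequence of $Y_n/|Y_n|$ converges to an
element of $\cN(x)$.

\smallskip\noindent
Suppose that $\{Y_n\}$ is bounded. Then so is $y_n:=g_nk_n=\exp(-iY_n)x_n$.
Writing $g_n\in\exp(W_n)K$ with $W_n\in\p$, we have
$\Ad(y_n)\theta\Ad(y_n)^{-1}\theta=e^{2\ad W_n}$. Hence $\{W_n\}$ is bounded,
and so are $\{g_n\}$ and $\{k_n\}$. In the limit we get $x\in Ga\KC$ with
$a=\exp(iH)$ and $H\in\cl(\omega_{AG})$. Since $x\notin\AG$, some root
satisfies $\alpha(H)=\pi/2$. Choose $e\in\g_\alpha$ so that $e$,
$f:=-\theta e$ and $h_\alpha:=[e,f]\in\mathfrak a$ form a standard basis of
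$\mathfrak{sl}_2(\R)$. Then
\[
h_\alpha+e-f=a.\bigl(h_\alpha-i(e+f)\bigr)\in\g\cap a.\p^\C .
\]
This element corresponds to the nilpotent matrix
$\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$, so it lies in
$\cN(a)$.
\end{proof}

\noindent
For $x\in\AG$ and $z\in Z$, the space $\g\cap x.\p^\C\cap\q_z^\perp$ consists
of nilpotent elements and is therefore zero. By \eqref{ann},
\begin{equation}\label{trans}
\g+x.\kk^\C+\q_z=\g^\C\qquad(x\in\AG,\ z\in Z).
\end{equation}

\begin{prop}\label{inclusion}
For every dual pair and $X=\kappa$ or $\cl(\kappa)$, we have
$\AG\subset C(\gamma,X)$.
\end{prop}

\begin{proof}
The set $E(\gamma,X)$ is left $G$- and right $\KC$-invariant, and $\AG$ is
connected. So it is enough to show that $a_1\in E(\gamma,X)$, where
$a_t=\exp(itH)$ and $H\in\omega_{AG}$. By \eqref{trans}, the maps
\[
\g\oplus\kk^\C\to T_zZ,\qquad (u,v)\mapsto(u-a_t.v)_z,
\]
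form a surjective map of vector bundles over $[0,1]\times Z$. Hence there are
smooth functions $u(t,z)\in\g$ and $v(t,z)\in\kk^\C$ with
$(u-a_t.v)_z=(iH)_z$.

\smallskip\noindent
Let $\varphi_t$ be the flow of the time-dependent vector field $u(t,z)_z$ on
the compact manifold $Z$. For a trajectory $z(t)$, solve
$\dot gg^{-1}=u(t,z(t))$, $g(0)=1$, in $G$. Then $z(t)=g(t)z(0)$, so the
diffeomorphism $\varphi_t$ preserves every $G$-orbit. The curve
$w(t)=a_t^{-1}z(t)$ satisfies $\dot w=v(t,z(t))_w$. By the same argument,
$a_t^{-1}\varphi_t$ preserves every $\KC$-orbit. Therefore
\[
a_1(X)\cap\gamma=\varphi_1(X\cap\gamma)=\varphi_1(\kappa\cap\gamma),
\]
which is non-empty and compact.
\end{proof}

\section{Intersections with Schubert slices}

Fix a dual pair $(\gamma,\kappa)$ and an Iwasawa-Borel subgroup $B\supset AN$.
Recall that each $B$-orbit in $Z$ is isomorphic to an affine space. The goal of
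this section is the following

\begin{prop}\label{isolated}
Let $x\in\GC$ and $Y=x(\cl(\kappa))$. Suppose that $Y\cap\gamma$ has a
non-empty compact subset $M$ which is relatively open. Then there is a
$B$-orbit $\cO$ with $\dim\cO=\codim Y$ such that $Y\cap\cO$ has an isolated
point.
\end{prop}

\noindent
Let $\cO$ be a $B$-orbit of least dimension among those which meet
$\cl(\kappa)$. Put $S=\cl(\cO)$ and $\Sigma=S\cap\gamma$.

\begin{lem}\label{slice}
We have $\dim\cO=\codim\kappa$, and $\Sigma$ is a non-empty open subset of
$\cO$.
\end{lem}

\begin{proof}
By minimality, $S\cap\cl(\kappa)\subset\cO$. This intersection is a non-empty
compact subvariety of an affine space, hence finite. Thus
$\dim\cO\le\codim\kappa$.

\smallskip\noindent
Let $z\in S$ be a point whose $G$-orbit $\gamma'$ has dual $\kappa'\le\kappa$.
Since $\gamma'=KAN.z$ meets the $K$-invariant set $\kappa'$, the orbit $AN.z$
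contains a point $z'\in\kappa'$. Then $z'\in S\cap\cl(\kappa)\subset\cO$, so
$AN.z\subset\cO$. By \eqref{trans} with $x=1$, together with
$\g=\kk+\Lie(AN)$, the orbits $AN.z$ and $\kappa'$ are transversal at $z'$.
Therefore
\[
\dim_\R AN.z\ \ge\ \codim_\R\kappa'\ \ge\ \codim_\R\kappa\ \ge\ \dim_\R\cO
\ \ge\ \dim_\R AN.z.
\]
Equality holds throughout. So $\dim\cO=\codim\kappa$, $\kappa'=\kappa$,
$z\in\Sigma$, and $AN.z\subset\Sigma$ is open in $\cO$.

\smallskip\noindent
By \eqref{dual} this applies to the points of $S\cap\cl(\kappa)$, so $\Sigma$
is non-empty. It also applies to every point of $\Sigma$, so $\Sigma$ is open
in $\cO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{isolated}]
For $g\in G$, the set $M\cap g(\Sigma)=M\cap g(S)$ is compact, and it is open
in the affine variety $Y\cap g(\cO)$. Hence it is finite and consists of
isolated points of $Y\cap g(\cO)$. It remains to show that the identity belongs
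to
\[
J:=\{g\in G: M\cap g(\Sigma)\neq\emptyset\}.
\]
This set is non-empty because $G$ is transitive on $\gamma$, and closed because
$M$ and $S$ are compact.

\smallskip\noindent
It is also open, because isolated intersections of complementary dimension
persist. In detail, let $s\in\Sigma$ with $g(s)\in M$. The variety
$\{(g',s')\in\GC\times\cO: g'(s')\in Y\}$ has pure dimension $\dim\GC$, and
$(g,s)$ is isolated in its fiber over $\GC$. So the projection to $\GC$ is open
at $(g,s)$. Thus for every $g'\in G$ near $g$ there is $s'\in\cO$ near $s$ with
$g'(s')\in Y$. Then $s'\in\Sigma$, and $g'(s')$ is a point of $Y\cap\gamma$
near $g(s)$, so it lies in $M$. Since $G$ is connected, $J=G$.
\end{proof}

\section{Invariance of the cycles}

We come to the main step.

\begin{prop}\label{key}
Let $(\gamma,\kappa)$ be a dual pair, $(h,\xi,\eta)$ a triple at $x\in\GC$, and
$Y=x(\cl(\kappa))$. If $Y\cap\gamma$ has a non-empty compact subset which is
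relatively open, then $Y$ is invariant under $\exp(\C\eta)$.
\end{prop}

\noindent
The proof reduces this to a statement about linear actions.

\begin{lem}\label{weights}
Let $h$ be a diagonalizable operator on a complex vector space
$V=V_+\oplus V_0\oplus V_-$, with positive, zero and negative eigenvalues on
the respective summands. Let $W\subset V_0$ be a subspace, and $F\subset V$ a
closed irreducible subvariety invariant under $e^{th}$, $t\in\R$. Suppose that
$0$ is an isolated point of $F\cap(V_+\oplus W)$ and that
$\dim F=\codim(V_+\oplus W)$. Then $F=F_0\times V_-$, where $F_0=F\cap V_0$.
\end{lem}

\begin{proof}
First, $F\subset V_0\oplus V_-$. Otherwise, by irreducibility, there are points
$p_n\to0$ in $F$ with non-zero $V_+$-component. Given $\varepsilon>0$, choose
$t_n\ge0$ for large $n$ so that the $V_+$-component of $e^{t_nh}p_n$ has norm
$\varepsilon$. The other two components still tend to $0$. In the limit we
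obtain a point of $F\cap V_+$ of norm $\varepsilon$. As $\varepsilon$ is
arbitrary, $0$ is not isolated, a contradiction.

\smallskip\noindent
Letting $t\to+\infty$ now shows that $F_0$ is the projection of $F$ to $V_0$.
So $F_0$ is irreducible and $F\subset F_0\times V_-$. Since $0$ is isolated in
$F_0\cap W$, we have $\dim F_0\le\dim V_0-\dim W$. Hence
$\dim(F_0\times V_-)\le\dim F$, and the inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Split $\g^\C=\mathfrak u_+\oplus\mathfrak l\oplus\mathfrak u_-$ according to
the sign of the eigenvalues of $\ad h$. The parabolic subalgebra
$\mathfrak r=\mathfrak l\oplus\mathfrak u_+$ depends only on $\xi$, and
$\xi\in\g$. So $\mathfrak r$ is stable under conjugation with respect to $\g$,
and therefore contains a minimal parabolic subalgebra of $\g$. Consequently it
contains the Lie algebra $\mathfrak b$ of an Iwasawa-Borel subgroup $B$. A
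Borel subalgebra in $\mathfrak r$ contains the radical of $\mathfrak r$, so
\begin{equation}\label{borel}
\C h\oplus\mathfrak u_+\subset\mathfrak b\subset\mathfrak l\oplus\mathfrak u_+ .
\end{equation}
By Proposition \ref{isolated} there are a $B$-orbit $\cO$ with
$\dim\cO=\codim Y$ and an isolated point $z$ of $Y\cap\cO$. The torus
$\exp(\C h)$ lies in $x\KC x^{-1}\cap B$. It preserves $Y$ and $\cO$, and hence
fixes $z$. Since $B\cap Q_z$ contains a maximal torus of $\GC$, we can choose
such a torus $T\subset B\cap Q_z$ which contains $\exp(\C h)$.

\smallskip\noindent
Let $V$ be the sum of the root spaces of $T$ which are not in $\q_z$. Write
$V=V_+\oplus V_0\oplus V_-$ for its decomposition under $\ad h$. Recall that a
unipotent subgroup normalized by $T$ is, as a variety, the product of its root
subgroups in any order (\cite{Bo}, 14.4). It follows that
\[
(v_+,v_0,v_-)\mapsto\exp(v_+)\exp(v_0)\exp(v_-).z
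\]
identifies $V$ equivariantly with a Zariski open neighborhood of $z$. It also
follows that
\[
\cO=\exp(V\cap\mathfrak b).z\qquad\text{and}\qquad U_-.z=\exp(V_-).z,
\]
where $U_-=\exp(\mathfrak u_-)$. By \eqref{borel}, the orbit $\cO$ is the
subspace $V_+\oplus W$ of this chart, with $W=V_0\cap\mathfrak b$.

\smallskip\noindent
Lemma \ref{weights} applies to $F=Y\cap V$ and gives $F=F_0\times V_-$. For
$v_0\in V_0$ the element $\exp(v_0)$ normalizes $U_-$, so
\[
\{v_0\}\times V_-=\exp(v_0)U_-.z=U_-\exp(v_0).z .
\]
Thus $F$ is a union of $U_-$-orbits, and its closure $Y$ is $U_-$-invariant.
Finally, $\eta\in\mathfrak u_-$.
\end{proof}

\section{Description of the cycle spaces}

We now prove Theorem \ref{main}. Let $X\neq Z$ be $\kappa$ or $\cl(\kappa)$,
and put $C=C(\gamma,X)$. This set is left $G$-invariant. Let $P\supset\KC$ be
the identity component of the stabilizer of $\cl(\kappa)$ in $\GC$.

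\medskip\noindent
For $x\in C$, the set $x(X)\cap\gamma$ is non-empty, compact and open in
$x(\cl(\kappa))\cap\gamma$. So Proposition \ref{key} gives
\begin{equation}\label{eta}
x^{-1}.\eta\in\Lie(P)\quad\text{for every $x\in C$ and every triple
$(h,\xi,\eta)$ at $x$.}
\end{equation}

\begin{lem}\label{GP}
If $P\neq\KC$, then $C\subset GP$.
\end{lem}

\begin{proof}
We may assume that $P=P_\pm$. By \eqref{ann}, a double coset $GxP$ is open if
and only if $\g\cap x.\p_\pm=0$. The non-zero elements of this space lie in
$\cN(x)$. Since $\cN(1)$ is empty, $GP$ is open.

\smallskip\noindent
Suppose that $x\in C\cap\bd(GP)$. Then $GxP$ is not open, so there is a triple
at $x$ with $\xi\in x.\p_\pm=(x.\Lie(P))^\perp$. Now \eqref{eta} gives
$\langle\xi,\eta\rangle=0$, contrary to \eqref{pair}. Thus the connected set
$C$ misses $\bd(GP)$ and lies in $GP$.
\end{proof}

\subsection{Case I: $X$ is $P_+$- or $P_-$-invariant}

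We first note that $X$ is closed. Suppose that $X=\kappa$, and let
$T\subset\KC$ be a maximal torus of $\GC$. As $P_\pm$ contains a Borel subgroup
through $T$, the Bruhat decomposition provides a $T$-fixed point $z\in\kappa$.
Then $\q_z$ contains one of each pair of opposite root spaces of $\kk^\C$. So
$Q_z\cap\KC$ is parabolic in $\KC$, and $\kappa$ is compact.

\medskip\noindent
Hence $X=\cl(\kappa)\neq Z$ and $P=P_\pm$. The connected set $GP$ lies in
$E(\gamma,X)$, so Lemma \ref{GP} gives $C=GP_\pm$.

\subsection{Case II: all other $X$}

Here the identity component of the stabilizer of $X$ is $\KC$. By Proposition
\ref{inclusion} and the connectedness of $C$, it suffices to show that $C$
misses $\bd(\AG)$. Suppose that $x\in C\cap\bd(\AG)$. By Proposition
\ref{nilpotent} there is a triple $(h,\xi,\eta)$ at $x$. Put
$L=\exp(\C\,x^{-1}.\eta)$. Since $x^{-1}.\eta$ is a non-zero element of
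$\p^\C$, we reach a contradiction once we show that $L$ preserves $X$.

\medskip\noindent
By \eqref{eta}, $L$ preserves $\cl(\kappa)$. This settles the case
$X=\cl(\kappa)$. Let $X=\kappa$. We have just seen that $P\neq\KC$, so
$x\in GP$ by Lemma \ref{GP}. Translating $x$ and the triple by an element of
$G$ does not change $L$, so we may assume that $x\in P$. Then
$x(\cl(\kappa))=\cl(\kappa)$. The non-empty compact set $x(\kappa)\cap\gamma$
is open in the connected set $\cl(\kappa)\cap\gamma$, and hence equal to it.
This means that
\begin{equation}\label{miss}
x(\bd(\kappa))\cap\gamma=\emptyset .
\end{equation}

\noindent
Each irreducible component of $\bd(\kappa)$ is the closure of a $\KC$-orbit
$\kappa'$, and no orbit lies strictly between $\kappa'$ and $\kappa$. Let
$\gamma'$ be dual to $\kappa'$, and consider the compact set
\[
M'=x(\cl(\kappa'))\cap\cl(\gamma').
\]
It is non-empty, by Proposition \ref{inclusion} and because $x\in\cl(\AG)$. By
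\eqref{between},
\[
M'\subset\cl(\kappa)\cap\cl(\gamma')\subset\gamma\cup\gamma',
\]
and by \eqref{miss} it does not meet $\gamma$. Therefore
$M'=x(\cl(\kappa'))\cap\gamma'$. Proposition \ref{key}, applied to
$(\gamma',\kappa')$ and the same triple, shows that $L$ preserves
$\cl(\kappa')$. So $L$ preserves $\bd(\kappa)$ as well as $\cl(\kappa)$, and
hence it preserves $\kappa$. This is the required contradiction, and Theorem
\ref{main} is proved.\hfill$\square$

\medskip\noindent
In each case $C(\gamma,\kappa)$ is open, so it agrees with the cycle space
$C(\gamma)$ of \cite{N}. Since a $P_\pm$-invariant $\KC$-orbit is compact, we
obtain the following

\begin{cor}
If $\kappa$ is not closed, then $C(\gamma)=\AG$. In particular, this holds for
the closed $G$-orbit whenever it is not all of $Z$.
\end{cor}

\subsection{The orbit and its closure}\label{example}

The following example of Matsuki (\cite{M4}, Example 1.5 and Remark 1.6) shows
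why the statement in \cite{N} has to be corrected. Let $G=SU(2,1)$, let
$\C^3=E_+\oplus E_-$ be the splitting into a positive plane and a negative
line, and let $P_-$ be the stabilizer of $E_-$. In the manifold of flags
$\ell\subset p$ consider the dual pair
\[
\kappa=\{p\supset E_-,\ \ell\neq E_-,\ \ell\not\subset E_+\},\qquad
\gamma=\{\ell\text{ isotropic},\ p\neq\ell^\perp\}.
\]
The closure $\cl(\kappa)=\{p\supset E_-\}$ is $P_-$-invariant, but $\kappa$ is
not. Choose an isotropic line $\ell_0$ and $x\in P_-$ with
$x(E_+)=\ell_0^\perp$. Then $x(\kappa)\cap\gamma$ is the $3$-sphere of
isotropic lines with the point $\ell_0$ removed. So $x\notin C(\gamma)$,
although $x\in GP_-$. Here Theorem \ref{main} gives $C(\gamma)=\AG$ and
$C(\gamma,\cl(\kappa))=GP_-$.

\begin{thebibliography}{MUV}

\bibitem[AG]{AG} D. N. Akhiezer and S. G. Gindikin, On Stein extensions of real
symmetric spaces, Math. Ann. 286 (1990), 1--12.

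\bibitem[BB]{BB} A. Bia\l ynicki-Birula, Some theorems on actions of algebraic
groups, Ann. of Math. 98 (1973), 480--497.

\bibitem[Bo]{Bo} A. Borel, Linear Algebraic Groups, 2nd ed., Springer, 1991.

\bibitem[BL]{BL} R. Bremigan and J. Lorch, Orbit duality for flag manifolds,
Manuscripta Math. 109 (2002), 233--261.

\bibitem[FH]{FH} G. Fels and A. Huckleberry, Characterization of cycle domains
via Kobayashi hyperbolicity, Bull. Soc. Math. France 133 (2005), 121--144.

\bibitem[GM]{GM} S. Gindikin and T. Matsuki, Stein extensions of Riemannian
symmetric spaces and dualities of orbits on flag manifolds, Transform. Groups 8
(2003), 333--376.

\bibitem[H]{H} A. Huckleberry, On certain domains in cycle spaces of flag
manifolds, Math. Ann. 323 (2002), 797--810.

\bibitem[HN]{HN} A. Huckleberry and B. Ntatin, Cycle spaces of $G$-orbits in
$\GC$-flag manifolds, arXiv:math/0212327.

\bibitem[HW]{HW} A. Huckleberry and J. A. Wolf, Schubert varieties and cycle
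spaces, Duke Math. J. 120 (2003), 229--249.

\bibitem[K]{K} B. Kostant, The principal three-dimensional subgroup and the
Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959),
973--1032.

\bibitem[KR]{KR} B. Kostant and S. Rallis, Orbits and representations
associated with symmetric spaces, Amer. J. Math. 93 (1971), 753--809.

\bibitem[M1]{M1} T. Matsuki, Orbits on affine symmetric spaces under the action
of parabolic subgroups, Hiroshima Math. J. 12 (1982), 307--320.

\bibitem[M2]{M2} T. Matsuki, Closure relations for orbits on affine symmetric
spaces under the action of parabolic subgroups. Intersections of associated
orbits, Hiroshima Math. J. 18 (1988), 59--67.

\bibitem[M3]{M3} T. Matsuki, Stein extensions of Riemann symmetric spaces and
some generalization, J. Lie Theory 13 (2003), 565--572.

\bibitem[M4]{M4} T. Matsuki, Equivalence of domains arising from duality of
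orbits on flag manifolds, Trans. Amer. Math. Soc. 358 (2006), 2217--2245;
arXiv:math/0309314.

\bibitem[M5]{M5} T. Matsuki, Equivalence of domains arising from duality of
orbits on flag manifolds II, arXiv:math/0309469.

\bibitem[M6]{M6} T. Matsuki, Equivalence of domains arising from duality of
orbits on flag manifolds III, arXiv:math/0410302.

\bibitem[MUV]{MUV} I. Mirkovi\'c, T. Uzawa and K. Vilonen, Matsuki
correspondence for sheaves, Invent. Math. 109 (1992), 231--245.

\bibitem[N]{N} B. Ntatin, On the cycle spaces associated to orbits of
semi-simple Lie groups, dissertation, Ruhr-Universit\"at Bochum; arXiv,
September 2004.

\bibitem[W]{W} J. A. Wolf, The action of a real semisimple group on a complex
flag manifold I, Bull. Amer. Math. Soc. 75 (1969), 1121--1237.

\bibitem[WZ]{WZ} J. A. Wolf and R. Zierau, Linear cycle spaces in flag domains,
Math. Ann. 316 (2000), 529--545.

\end{thebibliography}
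\end{document}
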